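\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a) }]}{\end{enumerate}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
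\newcommand{\gee}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Cohomology of fusion systems of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mod $p$ cohomology ring of a finite group of Lie type over $\F_q$, where $p\nmid q$, depends on $q$ only modulo an explicit power of $p$. For the additive structure, any power larger than the rank suffices (twice the rank if $p=2$). Tezuka's conjectured isomorphism with the cohomology of a free loop space therefore holds, for all reductive groups and all primes, under an explicit congruence. Under the congruence originally proposed it is false, even additively, and the modulus must grow linearly with the rank.
\end{abstract}

\maketitle

Fix a prime $p$. The subgroups of a Sylow $p$-subgroup of a finite group $\Gamma$, together with the conjugation maps between them, form the \emph{fusion system} of $\Gamma$. By the stable elements theorem of Cartan and Eilenberg, this category determines the ring $H^*(\Gamma)=H^*(\Gamma;\F_p)$. When $\Gamma={}^\tau\G(q)$ is of Lie type and $p\nmid q$, Broto, M\o ller, and Oliver \cite{BMO} proved that the fusion system depends on $q$ only through the closed subgroup of $\Z_p^\times$ which it generates. For odd $p$ this leaves two parameters: the order of $q$ modulo $p$, and $\ell=v_p(q^{p-1}-1)$. Oliver and Ruiz \cite{OR} used this in deciding which of these fusion systems are simple. In their tables the Sylow subgroup grows with $\ell$, but apart from a few small cases the normal structure does not change.

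Whether the cohomology changes with $\ell$ is an older question. Let $\G$ be a split connected reductive group, let $G$ be the corresponding compact Lie group, and let $LBG$ be the free loop space of $BG$. Tezuka \cite{Tezuka} asked whether there is a ring isomorphism
\begin{equation}\tag{$*$}\label{e:Tez}
H^*(\G(q))\cong H^*(LBG)
\end{equation}
whenever $q\equiv1$ (mod $p$), or $q\equiv1$ (mod $4$) if $p=2$. This has become known as Tezuka's conjecture. It is supported by the computations in \cite{Quillen-GL,FP,Kleinerman}, and was studied further by Kishimoto and Kono \cite{KK} and by Kameko \cite{Kameko}.

The strongest earlier results known to us are those of Grodal and Lahtinen \cite{GL}. Using string topology, they showed that if a certain fundamental class in $H_*(\G(q))$ is nonzero, then \eqref{e:Tez} holds additively, and multiplicatively up to a filtration. They verified this when $H^*(BG)$ is polynomial and for the simply connected classical groups, and asked whether it always holds. They also showed that it holds when $q$ is close enough to $1$ in $\Z_p^\times$, but we know of no earlier bound for how close.

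We answer both questions in the negative, and prove a corrected form of \eqref{e:Tez} which applies to all $q$ and includes the twisted groups. The next two theorems are combined, with more detail, in Theorem \ref{t:main}.

\begin{Th}\label{ThA}
Let $\G$ be a split connected reductive group of rank $r\ge1$ and dimension $d$, and let $\tau$ be a graph automorphism (possibly trivial). Choose integers $b$ and $c$ such that
\[ p^b>r \quad(\text{$p^b>2r$ if $p=2$}) \qquad\text{and}\qquad p^c>d. \]
Let $q$ and $q'$ be prime powers prime to $p$.
\begin{enuma}
\item If $q\equiv q'$ \textup{(mod $p^b$)}, then $H^*({}^\tau\G(q))\cong H^*({}^\tau\G(q'))$ as graded vector spaces.
\item If $q\equiv q'$ \textup{(mod $p^{b+c}$)}, then they are isomorphic as graded rings.
\item The isomorphism \eqref{e:Tez} holds additively if $q\equiv1$ \textup{(mod $p^b$)}, and as graded rings if $q\equiv1$ \textup{(mod $p^{b+c}$)}.
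\end{enuma}
\end{Th}

\begin{Th}\label{ThB}
Let $p$ be any prime, and set $\G=\SL_{p^m}/\mu_p$. If $1\le v_p(q-1)\le m-2$, then $H^*(\G(q))$ and $H^*(LBG)$ are not isomorphic as graded vector spaces.
\end{Th}

Thus Tezuka's conjecture fails at every prime, the fundamental class of \cite{GL} can vanish, and no congruence which is independent of $\G$ can repair this. Examples are $(\SL_{27}/\mu_3)(4)$ at $p=3$ and $(\SL_{16}/\mu_2)(5)$ at $p=2$. For odd $p$, the groups in Theorem \ref{ThB} satisfy the hypothesis of Theorem \ref{ThA} with $b=m$, so the exponent in Theorem \ref{ThA}(a) is within one of the best possible.

For the exceptional groups at the primes $2$, $3$, and $5$, Theorem \ref{ThA} gives \eqref{e:Tez} additively when $q\equiv1$ modulo $32$, $9$, and $25$, respectively. We do not decide whether Tezuka's weaker congruence is enough for these groups.

The proofs rest on three observations.
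\begin{itemize}
\item The top cohomology class of a lattice of rank $r$ can be represented, equivariantly, by polynomial cochains of degree at most $r$. These are already defined modulo any power of $p$ larger than $r$ (Lemma \ref{l:poly}).
\item The failure of the resulting additive isomorphism to be multiplicative is measured by a unipotent element in a ring of characteristic $p$. It disappears after a bounded number of $p$-th powers (Lemma \ref{l:power}).
\item For the groups in Theorem \ref{ThB}, the Poincar\'e series has a pole which comes from a single family of nontoral subgroups, and its residue is proportional to the number of rational points of the center (Proposition \ref{p:residue}).
\end{itemize}

Several ideas are borrowed. Comparing twisted and untwisted loop spaces by composing paths is the method of \cite{GL}, and the additive part of Lemma \ref{l:compare} is a version of their theorem. Equivariant comparisons between cochain complexes of abelian $p$-groups of the same rank appear in work on Carlson's coclass conjecture \cite{Carlson,DGG,Symonds}, and filtering the bar complex by powers of the augmentation ideal is classical. Computing Poincar\'e series by Conlon induction is due to Webb \cite{Webb}.

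Section \ref{s:defs} contains the results which we quote. In Section \ref{s:split} we find an explicit finite subgroup of $G$ from which $BG$ splits off homologically, and in Section \ref{s:products} we use such splittings to compare homotopy fixed point spaces. The residue is computed in Section \ref{s:poles}, and the theorems are proved in Section \ref{s:main}.

\smallskip
\textbf{Notation:} Throughout, $k=\F_p$, and all (co)homology has coefficients in $k$ unless others are shown. We write $v_p$ for the $p$-adic valuation, $\mu_n$ for the $n$-th roots of unity, and $T[n]$ for the $n$-torsion in a torus $T$. For a finite group $\Gamma$, we set $\Pi_\Gamma(t)=\sum_i\dim H^i(\Gamma)\,t^i$.

\section{Definitions and earlier results}\label{s:defs}

\begin{Not}\label{n:G}
Let $\G$ be a split connected reductive group scheme over $\Z$, of rank $r\ge1$ and dimension $d$. Let $\mathbb{T}$ be a split maximal torus, with normalizer $\mathbb{N}$ and Weyl group $W$. Let $T$ be the maximal compact subgroup of $\mathbb{T}(\C)$, and let $G\ge T\cdot\mathbb{N}(\Z)$ be a maximal compact subgroup of $\G(\C)$. Set $X=BG^\wedge_p$. For a graph automorphism $\tau$, let ${}^\tau\G(q)$ be the subgroup of $\G(\ov\F_q)$ fixed by the composite of $\tau$ with the $q$-th power Frobenius. Fix $b$ and $c$ as in Theorem \ref{ThA}.
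\end{Not}

Recall that $\mathbb{N}(\Z)$ is an extension of $W$ by $\mathbb{T}(\Z)=T[2]$. The space $X$ is simply connected, and $H_*(\Omega X)\cong H_*(G)$. For a self map $\sigma$ of a space $X$, the \emph{homotopy fixed point space} $X^{h\sigma}$ is the space of pairs $(x,\gamma)$, where $\gamma$ is a path from $x$ to $\sigma(x)$. It is fibered over $X$ with fiber $\Omega X$, and $X^{h\Id}=LX$.

\begin{Thm}\label{t:Adams}
Assume Notation \ref{n:G}.
\begin{enuma}
\item \textup{\cite{JMO}} A self equivalence of $X$ is determined up to homotopy by its restriction to $BT$. For each $u\in\Z_p^\times$, there is a self equivalence $\psi^u$ which extends the $u$-th power map on $BT^\wedge_p$. In particular, $\psi^u\psi^v\simeq\psi^{uv}$ and $\psi^u\circ B\tau\simeq B\tau\circ\psi^u$.
\item \textup{\cite{Sullivan,Friedlander}} The space $X$ is the $p$-completed \'etale homotopy type of $B\G_{\ov\Q}$. The natural map $B\G(\ov\Q)\to X$ is equivariant, up to homotopy, for $\mathrm{Gal}(\ov\Q/\Q)$, and an element with $p$-adic cyclotomic character $u$ acts on $X$ as $\psi^u$.
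\item \textup{(\cite[Theorem 12.2]{Friedlander}; see also \cite[\S\,3]{BMO})} For each prime power $q$ prime to $p$, we have $B({}^\tau\G(q))^\wedge_p\simeq X^{h(B\tau\circ\psi^q)}$.
\end{enuma}
\end{Thm}

By a \emph{local system} on a space $B$, we mean a functor from $B$, regarded as an $\infty$-groupoid, to chain complexes over $k$. For connected $B$, this is the same as a differential graded module over $C_*(\Omega B)$. We work in the homotopy category of local systems, with the pointwise tensor product. We write $[M,N]$ for morphisms, $k$ for the constant system, and $H^i(B;M)=[k,M[i]]$. The following facts are standard.
\begin{itemize}
\item A morphism is an isomorphism if it is a quasi-isomorphism on each stalk.
\item If $M$ has homology only in degrees $\ge n$, and $N$ only in degrees $<n$, then $[M,N]=0$.
\item If the stalks of $M$ have finite dimensional total homology, then $M$ is dualizable.
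\end{itemize}

For a map $g\colon E\to B$, let $g_!$ be the left adjoint to $g^*$, and set $\calc(g)=g_!k$. The stalks of $\calc(g)$ are the chains on the homotopy fibers of $g$. It has an augmentation $\gee\colon\calc(g)\to k$ and a diagonal $\Delta\colon\calc(g)\to\calc(g)\otimes\calc(g)$, and
\begin{equation}\label{e:adj}
[\calc(g),M]\cong H^0(E;g^*M),\qquad\text{so that}\qquad H^i(E)\cong[\calc(g),k[i]].
\end{equation}
Under this identification, the cup product is $yy'=(y\otimes y')\circ\Delta$, and $H^*(B)$ acts by composition.

The last two results concern a finite group $\Gamma$. Let $V_\Gamma$ be the variety of $\ov k$-points of $H^{\mathrm{ev}}(\Gamma)$, or of $H^*(\Gamma)$ if $p=2$. The \emph{weight} of a homogeneous element of this ring is half its degree, or its degree if $p=2$. Weights define an action of $\ov k^\times$ on $V_\Gamma$. If $E$ is an elementary abelian $p$-group, then $V_E=E\otimes\ov k$ with the scalar action.

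\begin{Thm}[\cite{Quillen}]\label{t:Quillen}
For each elementary abelian $p$-subgroup $E\le\Gamma$, set $V_E^+=V_E\smallsetminus\bigcup_{E'<E}V_{E'}$. Then $V_\Gamma$ is the union of the images of the $V_E^+$. Two points of $V_E^+$ have the same image if and only if they are conjugate under $N_\Gamma(E)$.
\end{Thm}

Let $\calh(\Gamma)$ be the set of subgroups $H\le\Gamma$ such that $H/O_p(H)$ is cyclic of order prime to $p$. Define integers $w(H)$, for $H\in\calh(\Gamma)$, by requiring that
\begin{equation}\label{e:w}
\sum_{H\le K\in\calh(\Gamma)}w(K)=1\qquad\text{for each $H\in\calh(\Gamma)$.}
\end{equation}

\begin{Prop}[\cite{Conlon,Webb}]\label{p:Conlon}
We have $|\Gamma|\,\Pi_\Gamma=\sum_{H\in\calh(\Gamma)}w(H)\,|H|\,\Pi_H$.
\end{Prop}

\begin{proof}
By \eqref{e:w}, each member of $\calh(\Gamma)$ has exactly $|\Gamma|$ fixed points on the virtual $\Gamma$-set $\sum_Kw(K)|K|\cdot[\Gamma/K]$. Conlon's theorem says that two finite $\Gamma$-sets with the same fixed point numbers on $\calh(\Gamma)$ have isomorphic permutation modules over $k$. Now take cohomology and apply Shapiro's lemma.
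\end{proof}

\section{Homologically split maps}\label{s:split}

\begin{Defi}\label{d:split}
A \emph{homological section} of $g\colon E\to B$ is an element $s\in H^0(B;\calc(g))$ such that $\gee\circ s=\Id_k$. We say that $g$ is \emph{split} if it has one.
\end{Defi}

\begin{Lem}\label{l:split}
Let $g\colon E\to B$ be a map to a connected space, whose homotopy fiber $F$ has finite dimensional total homology.
\begin{enuma}
\item Let $h\colon E'\to E$ be a map. If $g$ and $h$ are split, then so is $gh$. If $gh$ is split, then so is $g$.
\item If $p\nmid\chi(F)$, then $g$ is split.
\item Assume that $\pi_1(B)$ is a finite $p$-group, that $H^n(F)\cong k$, and that $H^i(F)=0$ for $i>n$. If $H^n(E)\to H^n(F)$ is nonzero, then $g$ is split.
\item Let $\kappa\colon B'\to B$ be a mod $p$ homology equivalence between simply connected spaces. If the pullback of $g$ along $\kappa$ is split, then so is $g$.
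\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The augmentation of $\calc(gh)=g_!\calc(h)$ is the composite of $g_!(\gee)$ with the augmentation of $\calc(g)$.

\textbf{(b,c)} The dual $\calc^\vee$ of $\calc(g)$ is a dualizable algebra with stalk $C^*(F)$. Since $[k,k]=k$, it suffices to find a morphism $\calc^\vee\to k$ which is nonzero on the unit, and this can be checked on a stalk. In case (b), take the trace of multiplication, whose value on the unit is $\chi(F)$. (This is the Becker--Gottlieb transfer.)

In case (c), $\pi_1(B)$ acts trivially on $H^n(F)$, so truncation gives a morphism $\calc^\vee\to k[-n]$. Precompose it with multiplication by a class in $H^n(E)=[k,\calc^\vee[n]]$ which is nonzero on $F$.

\textbf{(d)} The system $\calc(g)$ has a finite Postnikov filtration whose quotients are shifts of constant systems. So $\kappa^*\colon H^0(B;\calc(g))\to H^0(B';\kappa^*\calc(g))$ is an isomorphism, and it commutes with the augmentations.
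\end{proof}

The next lemma is the source of the bound in Theorem \ref{ThA}.

\begin{Lem}\label{l:poly}
Let $P$ be a finite $p$-group acting on a lattice $L$ of rank $r$. Assume $p^e>r$, and set $\ov L=L/p^eL$. Then the natural map $H^r(\ov L\rtimes P)\to H^r(L)$ is onto.
\end{Lem}

\begin{proof}
Let $I\subseteq k[L]$ be the augmentation ideal. Identify the normalized cochains $C^n(L)$ with $\Hom(I^{\otimes n},k)$, so that the differential is dual to the alternating sum of the products of adjacent factors. Set
\[ F^j(I^{\otimes n})=\sum I^{i_1}\otimes\dots\otimes I^{i_n}
\qquad(i_1,\dots,i_n\ge1,\quad i_1+\dots+i_n\ge j). \]
Let $D_j\subseteq C^*(L)$ consist of the cochains which vanish on $F^{j+1}$. These are $P$-invariant subcomplexes, and $D_{-1}=0$.

We claim that $D_r\to C^*(L)$ is a quasi-isomorphism. The graded ring of $k[L]$ with respect to $I$ is the symmetric algebra on $L/pL$. So $D_j/D_{j-1}$ is dual to the part of internal degree $j$ in the normalized bar complex of a polynomial algebra on $r$ generators. Its cohomology is concentrated in degree $j$, and has dimension $\binom rj$. Hence
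\[ \dim H^n(D_r)\le\textstyle\binom rn=\dim H^n(L)\qquad\text{for all $n$.} \]
On the other hand, $H^n(L)$ is spanned by cup products of $n$ homomorphisms $L\to k$. Each such homomorphism vanishes on $I^2$, so these products lie in $D_n$, which is contained in $D_r$ when $n\le r$. Thus $H^n(D_r)\to H^n(L)$ is onto for all $n$, and the claim follows.

The kernel of $k[L]\to k[\ov L]$ is generated by the elements $x^{p^e}-1=(x-1)^{p^e}$ for $x\in L$. It is therefore contained in $I^{r+1}$, and hence
\[ D_r\subseteq C^*(\ov L)\subseteq C^*(L). \]
Upon taking hypercohomology over $P$, we get maps
\[ H^*(P;D_r)\longrightarrow H^*(\ov L\rtimes P)\longrightarrow H^*(L\rtimes P) \]
whose composite is an isomorphism. So the second map is onto.

It remains to show that $H^r(L\rtimes P)\to H^r(L)$ is onto. Set $L_\R=L\otimes\R$. Then $B(L\rtimes P)$ is the Borel construction of the $P$-action on $L_\R/L$. Collapsing the complement of a small invariant ball around $0$ gives a $P$-map of degree one from $L_\R/L$ to the one point compactification of $L_\R$. Since $P$ is a $p$-group, the vector bundle $EP\times_PL_\R$ has a Thom class with coefficients in $k$. Its pullback restricts to a generator of $H^r(L)$.
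\end{proof}

\begin{Prop}\label{p:Lambda}
Assume Notation \ref{n:G}. Let $\til P$ be a Sylow $p$-subgroup of $\mathbb{N}(\Z)$, and set $\Lambda=T[p^b]\cdot\til P$. Then $B\Lambda\to BG$ is split.
\end{Prop}

\begin{proof}
Let $P\le W$ be the image of $\til P$, and set $S=T\til P$ and $A=T[p^b]$. The fiber $G/S$ of $BS\to BG$ has Euler characteristic $|W:P|$, which is prime to $p$. So by Lemma \ref{l:split}(a,b), it suffices to show that $B\Lambda\to BS$ is split.

Set $e=b$ if $p$ is odd, and $e=b-1$ if $p=2$. Thus $p^e>r$. The group $T\cap\til P$ is trivial if $p$ is odd, and is equal to $T[2]$ if $p=2$. In both cases it is equal to $p^eA$. Hence
\[ S/\Lambda\cong T/A\qquad\text{and}\qquad\Lambda/p^eA\cong(A/p^eA)\rtimes P. \]

Set $L=\pi_1(T/A)$. The inclusion of the fiber $S/\Lambda\to B\Lambda$ induces the natural surjection of $L$ onto $A\cong L/p^bL$, and so $A/p^eA\cong L/p^eL$. By Lemma \ref{l:poly}, some class in $H^r(\Lambda)$ is nonzero on the $r$-dimensional torus $S/\Lambda$. Since $\pi_1(BS)=P$, Lemma \ref{l:split}(c) applies.
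\end{proof}

\begin{Prop}\label{p:section}
Assume Notation \ref{n:G}. If $u\in1+p^b\Z_p$, then $X^{h\psi^u}\to X$ is split.
\end{Prop}

\begin{proof}
Let $\kappa\colon BG\to X$ be the completion map, and let $\iota$ be its restriction to $B\Lambda$. Since $\Lambda\le\G(\Q(\mu_{p^b}))$, a Galois automorphism with cyclotomic character $u$ fixes $\Lambda$ pointwise. So $\psi^u\circ\iota\simeq\iota$ by Theorem \ref{t:Adams}(b), and a homotopy between these two maps is a lifting of $\iota$ to $X^{h\psi^u}$.

Thus $B\Lambda\to BG$ factors through the pullback of $X^{h\psi^u}\to X$ along $\kappa$. That pullback is split by Proposition \ref{p:Lambda} and Lemma \ref{l:split}(a). Now apply Lemma \ref{l:split}(d).
\end{proof}

\section{Products on homotopy fixed point spaces}\label{s:products}

In this section, $X$ is any simply connected space such that $H_*(\Omega X)$ is finite dimensional and vanishes above degree $d$.

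For self maps $\alpha$ and $\beta$ of $X$, let $\calp(\alpha,\beta)$ be the local system whose stalk at $x$ is the complex of chains on the space of paths from $\alpha(x)$ to $\beta(x)$. Thus $\calp(\Id,\alpha)=\calc(X^{h\alpha}\to X)$, and $\sigma^*\calp(\alpha,\beta)=\calp(\alpha\sigma,\beta\sigma)$. Composition of paths gives associative and unital products
\[ \calp(\beta,\beta')\otimes\calp(\alpha,\beta)\longrightarrow\calp(\alpha,\beta') \]
which commute with $\gee$ and $\Delta$. We use the same products, taken in each factor, on the tensor squares of these systems.

Assume $s\in H^0(X;\calp(\beta,\beta'))$ and $\gee s=1$. Since the path spaces are connected, $s$ is represented on each stalk by a single path. Hence
\begin{equation}\label{e:mult}
\text{multiplication by $s$ is an isomorphism }\calp(\alpha,\beta)\xrightarrow{\ \cong\ }\calp(\alpha,\beta').
\end{equation}
A homological section $s$ will be called \emph{multiplicative} if $\Delta s=s\otimes s$.

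\begin{Lem}\label{l:compare}
Let $\alpha$ and $\sigma$ be self maps of $X$. If $X^{h\alpha}\to X$ is split, then $H^*(X^{h(\alpha\sigma)})\cong H^*(X^{h\sigma})$ as graded $H^*(X)$-modules. If it has a multiplicative homological section, then they are isomorphic as graded $H^*(X)$-algebras.
\end{Lem}

\begin{proof}
Let $s\in H^0(X;\calp(\Id,\alpha))$ be a homological section. By \eqref{e:mult}, multiplication by $\sigma^*s\in H^0(X;\calp(\sigma,\alpha\sigma))$ is an isomorphism
\[ \theta\colon\calp(\Id,\sigma)\longrightarrow\calp(\Id,\alpha\sigma) \]
such that $\gee\theta=\gee$. By \eqref{e:adj}, it induces an isomorphism of $H^*(X)$-modules. If $\Delta s=s\otimes s$, then $\Delta\theta=(\theta\otimes\theta)\Delta$, and so this isomorphism preserves cup products.
\end{proof}

The section in Proposition \ref{p:section} comes from a transfer, and there is no reason for it to be multiplicative. The next lemma corrects this.

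\begin{Lem}\label{l:power}
Assume that $X^{h\alpha}\to X$ is split and that $p^c>d$, and let $\beta$ be the $p^c$-th iterate of $\alpha$. Then $X^{h\beta}\to X$ has a multiplicative homological section.
\end{Lem}

\begin{proof}
Set $\calp=\calp(\Id,\alpha)$ and $\call=\calp(\Id,\Id)$, and let $s\in H^0(X;\calp)$ be a homological section. Consider the $k$-algebra $R=H^0(X;\call\otimes\call)$. By \eqref{e:mult}, the right $R$-module $H^0(X;\calp\otimes\calp)$ is free on $s\otimes s$. So there is a unique $\delta\in R$ such that
\[ \Delta s=(s\otimes s)\cdot\delta. \]

\noindent\textbf{Step 1:} We first show that $\delta^{p^c}=1$. The constant loops give a splitting $\call=k\oplus\cali$, where $\cali$ is the fiber of $\gee$ and has homology only in positive degrees. Upon applying $\gee\otimes\Id$ and $\Id\otimes\gee$ to the equation defining $\delta$, we see that
\[ (\gee\otimes\Id)\delta=1=(\Id\otimes\gee)\delta. \]
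So $\delta-1$ lies in the summand $H^0(X;\cali\otimes\cali)$ of $R$, and $(\delta-1)^n$ factors through the multiplication map
\[ (\cali\otimes\cali)^{\otimes n}\longrightarrow\call\otimes\call. \]
The source has homology in degrees $\ge2n$, and the target in degrees $\le2d$. So this map is zero when $n>d$, and $\delta^{p^c}=1+(\delta-1)^{p^c}=1$.

\smallskip
\noindent\textbf{Step 2:} We next claim that
\begin{equation}\label{e:commute}
\alpha^*(y)\cdot\Delta s=\Delta s\cdot y\qquad\text{for each $y\in R$.}
\end{equation}
Let $\pi\colon X^{h\alpha}\to X$ be the projection. Consider the two morphisms $\alpha^*(y)\cdot\Delta(-)$ and $\Delta(-)\cdot y$ from $\calp$ to $\calp\otimes\calp$. Under \eqref{e:adj}, they correspond to the sections of $\pi^*(\calp\otimes\calp)$ given by
\[ (x,\gamma)\mapsto y_{\alpha(x)}\cdot(\gamma\otimes\gamma)
\qquad\text{and}\qquad
(x,\gamma)\mapsto(\gamma\otimes\gamma)\cdot y_x. \]
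The paths $\gamma$ form a homotopy from $\pi$ to $\alpha\pi$. Parallel transport along this homotopy identifies $\pi^*(\call\otimes\call)$ with $\pi^*\alpha^*(\call\otimes\call)$, and it sends $\pi^*y$ to $\pi^*\alpha^*y$, as it does for a section of any local system. But parallel transport in $\call$ along $\gamma$ is conjugation by $\gamma$. So the two sections are equal, and \eqref{e:commute} follows upon composing with $s$.

\smallskip
\noindent\textbf{Step 3:} Define homological sections $s_n\in H^0(X;\calp(\Id,\alpha^n))$ by setting $s_1=s$ and $s_{n+1}=\alpha^*(s_n)\cdot s$. We show by induction that $\Delta s_n=(s_n\otimes s_n)\delta^n$. If this holds for $n$, then by \eqref{e:commute},
\begin{align*}
\Delta s_{n+1}&=\alpha^*(s_n\otimes s_n)\cdot\alpha^*(\delta^n)\cdot\Delta s\\
&=\alpha^*(s_n\otimes s_n)\cdot\Delta s\cdot\delta^n
=(s_{n+1}\otimes s_{n+1})\cdot\delta^{n+1}.
\end{align*}
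By Step 1, $s_{p^c}$ is multiplicative.
\end{proof}

\section{Poles of Poincar\'e series}\label{s:poles}

This section is independent of the last two. We use the following notation throughout.

\begin{Not}\label{n:SL}
Fix $m\ge2$ and a prime power $q\equiv1$ \textup{(mod $p$)}. Set
\[ n=p^m,\qquad\nu=n+1,\qquad\G=\SL_n/\mu_p,\qquad\ov G=\G(\ov\F_q),\qquad\Gamma=\G(q). \]
Let $Z=\mu_n/\mu_p$ be the center of $\ov G$. Thus $Z\cap\Gamma$ is cyclic of order $\gcd(q-1,p^{m-1})>1$.

If $p$ is odd, let $t_0\in\C$ be a primitive $2\nu$-th root of unity, and set $\zeta=t_0^2$. If $p=2$, let $t_0=\zeta$ be a primitive $\nu$-th root of unity. Let $\ov\zeta\in\ov k$ be the root of unity with Brauer lift $\zeta$. Set
\[ M(t)=\prod_{i=0}^{2m-1}\frac{1+\zeta^{p^i}t}{1-\zeta^{p^i}t^2}\quad\text{if $p$ is odd,}
\qquad
M(t)=\prod_{i=0}^{2m-1}\frac1{1-\zeta^{2^i}t}\quad\text{if $p=2$.} \]
\end{Not}

Since $p$ has order $2m$ modulo $\nu$, we have $k(\ov\zeta)=\F_{p^{2m}}$. The roots of unity $\zeta^{p^i}$ in these products are distinct, and $\zeta^{p^m}=\zeta^{-1}$. If $p$ is odd, then $\nu$ is even, and each zero of the numerator of $M$ is a $\nu$-th root of unity. So in all cases, $M$ has a simple pole at $t_0$.

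\begin{Defi}\label{d:Singer}
A \emph{Singer pair} in a group $H$ is a pair $(E,s)$, where $E\le H$ is elementary abelian of order $p^{2m}$, and $s\in N_H(E)$ has finite order prime to $p$ and has $\ov\zeta$ as an eigenvalue on $E\otimes\ov k$.
\end{Defi}

For each Singer pair, $E$ can be identified with $\F_{p^{2m}}$ in such a way that $s$ acts as multiplication by $\ov\zeta$. In particular, $s$ acts irreducibly, and the graded Brauer character of $s$ on $H^*(E)$ is $M(t)$.

\begin{Lem}\label{l:pole}
If $H$ is a finite group and $\Pi_H$ has a pole at $t_0$, then $H$ contains a Singer pair.
\end{Lem}

\begin{proof}
Consider the homogeneous elements whose weight is not divisible by $\nu$. If they have no common zero in $V_H\smallsetminus\{0\}$, then $H^*(H)$ is finitely generated as a module over the subalgebra generated by finitely many of them, say $y_1,\dots,y_j$. Then $\Pi_H(t)\prod_i(1-t^{\deg y_i})$ is a polynomial. None of these factors vanishes at $t_0$, contrary to our assumption.

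So they have a nonzero common zero, and this point is fixed by $\ov\zeta\in\ov k^\times$. By Theorem \ref{t:Quillen}, there are an elementary abelian $p$-subgroup $E_1\le H$, a vector $0\ne v\in E_1\otimes\ov k$, and $h\in N_H(E_1)$ such that $hv=\ov\zeta v$. Let $s$ be the $p'$-part of $h$. Then $sv=\ov\zeta v$, and we can take for $E$ an irreducible $k\gen{s}$-summand of $E_1$ on which $s$ has the eigenvalue $\ov\zeta$.
\end{proof}

For each elementary abelian $p$-subgroup $V$ of $\ov G/Z=\PGL_n(\ov\F_q)$, commutators of lifts define an alternating form $V\times V\to\mu_p$. The preimage of $V$ in $\ov G$ is therefore abelian. We need two standard facts.
\begin{itemize}
\item Each nondegenerate alternating $\mu_p$-valued form on $(C_p)^{2m}$ is the commutator form of exactly one conjugacy class of embeddings of this group in $\PGL_n(\ov\F_q)$. This holds since the corresponding twisted group algebra is a matrix algebra of degree $n$.
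\item The image $V$ of such an embedding is its own centralizer. Indeed, an element centralizing $V$ multiplies the lifts by a character of $V$. Each character arises in this way from an element of $V$, and Schur's lemma applies.
\end{itemize}

\begin{Lem}\label{l:Singer}
Let $(E,s)$ be a Singer pair in $\ov G$, and set $D=EZ$.
\begin{enuma}
\item We have $D=E\times Z$, and the commutator form on $D/Z$ is nondegenerate. Also, $s^\nu=1$ and $C_{\ov G}(E\gen{s})=Z$.
\item If $Q\ge E$ is a finite $p$-subgroup of $\ov G$ normalized by $s$, then $Q=E\times(Q\cap Z)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Since $C_E(s)=1$, we have $E\cap Z=1$. The commutator form is $s$-invariant, and hence is either zero or nondegenerate. If it is zero, then the preimage $\til E\le\SL_n(\ov\F_q)$ of $E$ is abelian. By coprime action, $\til E=\mu_p\times[\til E,s]$, where $[\til E,s]\cong E$. The characters of $[\til E,s]$ which occur in $\ov\F_q^{\,n}$ are permuted by $s$, and at least one of them is nontrivial. Its orbit has length $\nu>n$, which is impossible.

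So the form is nondegenerate, and each element of $\ov G$ which centralizes $D/Z$ lies in the $p$-group $D$. Hence $s^\nu=1$, and $C_{\ov G}(E\gen{s})=C_D(s)=Z$.

\textbf{(b)} The $p$-group $N=N_{QZ}(D)$ is normalized by $s$. So $C_{D/Z}(N)$ is nontrivial and $s$-invariant, and hence is equal to $D/Z$. Thus $N=D$. Since $QZ$ is a $p$-group, this implies that $QZ=D$.
\end{proof}

\begin{Lem}\label{l:count}
There are exactly $|\Gamma|/\nu$ Singer pairs in $\Gamma$.
\end{Lem}

\begin{proof}
Set $E_0=\F_{p^{2m}}$, let $s_0$ be multiplication by $\ov\zeta$, and set $H_0=E_0\rtimes\gen{s_0}$. Each embedding $\rho\colon H_0\to\ov G$ determines a Singer pair $(\rho(E_0),\rho(s_0))$. By Lemma \ref{l:Singer}(a), each Singer pair arises in this way, and it does so from exactly $|\F_{p^{2m}}^\times|=n^2-1$ embeddings.

By the same lemma, $\rho$ determines a nondegenerate $s_0$-invariant alternating form $\omega_\rho\colon E_0\times E_0\to\mu_p$. Upon identifying $\mu_p$ with $k$, the nonzero invariant alternating forms are the forms $\mathrm{Tr}(axy^n)$, where $0\ne a\in E_0$ and $a+a^n=0$. There are $n-1$ of them, and all are nondegenerate. We claim that $\rho\mapsto\omega_\rho$ is a bijection from the $\ov G$-conjugacy classes of embeddings to this set of forms.

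Let $\omega$ be such a form. Choose an embedding $j\colon E_0\to\ov G/Z$ with form $\omega$, and let $D/Z$ be its image. Since $j\circ s_0$ has the same form, some $s\in N_{\ov G}(D)$ induces $s_0$ on $D/Z$. Then $s^\nu\in D$, and after replacing $s$ by its $p'$-part we can assume that $s^\nu=1$. By coprime action, $D=[D,s]\times Z$. This gives an embedding $\rho$ with $\omega_\rho=\omega$.

If $\rho'$ is another one, then after conjugating we can assume that it also induces $j$. Then $\rho'(s_0)\in sD$, and by the Schur--Zassenhaus theorem we can conjugate by an element of $D$ to arrange that $\rho'(s_0)=s$. Now $\rho'(E_0)=[D,s]$, and so $\rho'=\rho$. This proves the claim.

The Frobenius endomorphism preserves each $\omega_\rho$, since $\mu_p\subseteq\F_q$. Hence it stabilizes each of the $n-1$ conjugacy classes, and by Lang's theorem each class contains an embedding with image in $\Gamma$. Its centralizer is $Z$, so the embeddings into $\Gamma$ in this class correspond to the rational points of $\ov G/Z$. There are $|\PGL_n(q)|=|\Gamma|$ of these, since isogenous groups have the same number of rational points. The number of Singer pairs is therefore
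\[ (n-1)|\Gamma|/(n^2-1)=|\Gamma|/\nu.\qedhere \]
\end{proof}

\begin{Prop}\label{p:residue}
Assume Notation \ref{n:SL}. Then the rational function
\[ \Pi_\Gamma(t)-\frac{\gcd(q-1,p^{m-1})}{p^m+1}\cdot\frac{M(t)}{1-t} \]
has no pole at $t_0$.
\end{Prop}

\begin{proof}
Write $f\equiv f'$ when $f-f'$ has no pole at $t_0$. We evaluate the terms in Proposition \ref{p:Conlon}. By Lemma \ref{l:pole}, $\Pi_H\equiv0$ unless $H$ contains a Singer pair.

Let $H\in\calh(\Gamma)$ contain a Singer pair $(E,s)$, and set $Q=O_p(H)$ and $Z_H=H\cap Z$. By Lemma \ref{l:Singer}(b), $Q=E\times Z_H$. Since $Q$ and $H/Q$ are abelian, $E=[Q,s]$ is normal in $H$. Each other Singer pair $(E',s')$ in $H$ satisfies $E'=[Q,s']\le E$, and hence $E'=E$.

For each $p'$-element $x\in H$, let $M_x(t)$ be its graded Brauer character on $H^*(E)$. The $p'$-elements in $xQ$ are the $Q$-conjugates of $x$, so there are $|Q:C_Q(x)|$ of them. Since $H^*(H)=(H^*(E)\otimes H^*(Z_H))^{H/Q}$, we get
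\[ |H|\,\Pi_H=\sum_x|C_Q(x)|\,M_x\,\Pi_{Z_H}, \]
where the sum runs over the $p'$-elements of $H$.

Now $H^*(E)$ is the tensor product of the exterior and symmetric algebras on the dual of $E$, or just the symmetric algebra if $p=2$. So $M_x$ has a pole at $t_0$ only if $(E,x)$ is a Singer pair. In that case, $M_x=M$ and $C_Q(x)=Z_H$. Thus by Proposition \ref{p:Conlon},
\begin{equation}\label{e:sum}
|\Gamma|\,\Pi_\Gamma\equiv M\cdot\sum_{(E,s)}\ \sum_{E\gen{s}\le H\in\calh(\Gamma)}w(H)\,|Z_H|\,\Pi_{Z_H},
\end{equation}
where the outer sum runs over the Singer pairs in $\Gamma$.

Fix $(E,s)$. For each $Z_1\le Z\cap\Gamma$, apply \eqref{e:w} to the subgroup $Z_1E\gen{s}$. This shows that the sum of the $w(H)$, taken over those $H\ge E\gen{s}$ with $Z_H\ge Z_1$, is equal to $1$. By downward induction on $Z_1$, the sum over those with $Z_H=Z_1$ is $1$ if $Z_1=Z\cap\Gamma$, and is $0$ otherwise. So the inner sum in \eqref{e:sum} is equal to
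\[ |Z\cap\Gamma|\cdot\Pi_{Z\cap\Gamma}=\gcd(q-1,p^{m-1})/(1-t). \]
The proposition now follows from Lemma \ref{l:count}.
\end{proof}

The formula can be checked in the smallest case, where the cohomology is known.

\begin{Ex}
Let $p=m=2$, so that $\Gamma=\SO_6^+(q)$ and $\nu=5$. Then $M(t)=(1-t)/(1-t^5)$, and Proposition \ref{p:residue} says that $\Pi_\Gamma$ has the same polar part at $t_0$ as $\frac25(1-t^5)^{-1}$. This agrees with the series
\[ \Pi_\Gamma(t)=\prod_{i=2}^6\frac{1+t^{i-1}}{1-t^i} \]
obtained from \cite{FP}, since $\prod_{i=1}^5(1+t_0^i)=2$ and $\prod_{i=1}^4(1-t_0^i)=5$.
\end{Ex}

\section{Cohomology of finite groups of Lie type}\label{s:main}

The results of the last three sections combine to give the following theorem, which contains Theorems \ref{ThA} and \ref{ThB}.

\begin{Thm}\label{t:main}
Assume Notation \ref{n:G}. For each $v\in\Z_p^\times$, set $R_v=H^*(X^{h(B\tau\circ\psi^v)})$.
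\begin{enuma}
\item For each prime power $q$ prime to $p$, there is a graded ring isomorphism $R_q\cong H^*({}^\tau\G(q))$. If $\tau=\Id$, then $R_1\cong H^*(LBG)$.
\item If $v\equiv v'$ \textup{(mod $p^b$)}, then $R_v\cong R_{v'}$ as graded $H^*(BG)$-modules.
\item If $v\equiv v'$ \textup{(mod $p^{b+c}$)}, then $R_v\cong R_{v'}$ as graded $H^*(BG)$-algebras.
\item Assume that $\G=\SL_{p^m}/\mu_p$ for some $m\ge2$, and that $q\equiv1$ \textup{(mod $p$)}. Then the graded vector space $H^*(\G(q))$ determines $\gcd(q-1,p^{m-1})$. It is not isomorphic to $H^*(LBG)$ if $p^{m-1}\nmid(q-1)$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a)} The first statement is Theorem \ref{t:Adams}(c). For the second, $LBG\to LX$ is a map of fibrations over simply connected spaces, and is a mod $p$ homology equivalence on bases and on fibers.

\smallskip
\noindent\textbf{(b)} Set $u=v'/v\in1+p^b\Z_p$ and $\sigma=B\tau\circ\psi^v$. Then $\psi^u\sigma\simeq B\tau\circ\psi^{v'}$ by Theorem \ref{t:Adams}(a). The fibration $X^{h\psi^u}\to X$ is split by Proposition \ref{p:section}, and so Lemma \ref{l:compare} applies.

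\smallskip
\noindent\textbf{(c)} Now $u\in1+p^{b+c}\Z_p$. Since $b\ge1$, and $b\ge2$ if $p=2$, we can write $u=u_0^{p^c}$ for some $u_0\in1+p^b\Z_p$. Thus $\psi^u$ is homotopic to the $p^c$-th iterate of $\psi^{u_0}$. By Proposition \ref{p:section} and Lemma \ref{l:power}, $X^{h\psi^u}\to X$ has a multiplicative homological section. Apply Lemma \ref{l:compare} again.

\smallskip
\noindent\textbf{(d)} The function $M(t)/(1-t)$ does not depend on $q$, and has a simple pole at $t_0$. So by Proposition \ref{p:residue}, the residue of $\Pi_{\G(q)}$ at $t_0$ is a fixed nonzero multiple of $\gcd(q-1,p^{m-1})$. This proves the first statement.

By Dirichlet's theorem, there is a prime $q'\equiv1$ (mod $p^b$). Since $p^b>r=p^m-1$, we have $\gcd(q'-1,p^{m-1})=p^{m-1}$. By (a) and (b), $H^*(LBG)\cong H^*(\G(q'))$ as graded vector spaces. So the second statement follows from the first.
\end{proof}

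\end{document}
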